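# Sharp extension theorems for symplectic cyclic actions on rational and ruled four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $n\ge 2$. We prove that all homologically trivial symplectic $\mathbb Z_n$-actions on $\mathbb{CP}^2\#m\overline{\mathbb{CP}}{}^2$, for all symplectic forms, extend to Hamiltonian circle actions if and only if $m\le4$. For arbitrary $m$, such an action extends if it fixes at most one surface, or if its order exceeds an explicit bound depending on the form. We also find the exact threshold for irrational ruled four-manifolds. The symplectic form is never changed.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic four-manifold and $G=\mathbb Z_n$, $n\ge2$. A *cyclic action* is an effective symplectic $G$-action that is trivial on integral homology. It *extends* if it is the restriction of a Hamiltonian circle action on $(M,\omega)$.

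We call $M$ *rational* if it is $\mathbb{CP}^2$ or a blow-up of an $S^2$-bundle over $S^2$. It is *irrational ruled* if it is a blow-up of an $S^2$-bundle over a surface of positive genus. The number of blow-ups of the bundle is denoted by $k=b_2(M)-2\geq 0$.

### Known results

Kędra asked whether every finite cyclic subgroup of $\mathrm{Ham}(M,\omega)$ lies in a circle.

* Cyclic actions extend on $\mathbb{CP}^2$ (Chen [Ch1]) and on $S^2$-bundles over $S^2$ (Chiang–Kessler [CK1]). They are in fact restrictions of toric actions. This covers rational manifolds with $b_2\le2$.
* Chiang and Kessler [CK2] found non-extendable involutions on a rational manifold with $b_2=7$, and on irrational ruled manifolds with $k=3$. Lindsay and Zhang [LZ, §1] note that no non-extendable action of order greater than two was known on a rational manifold.
* For $k=0$, base genus at least two and $n\ge3$, Lindsay and Zhang [LZ] proved that cyclic actions extend after possibly changing $\omega$. They also constructed involutions, for every $k\ge 0$, that extend for no symplectic form.

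### New results

**Theorem A.** *A cyclic action of order $n$ on a rational $(M,\omega)$ extends in each of the following cases.*

*(a) $b_2(M)\le5$.*

*(b) The fixed set $M^G$ contains at most one surface. If $M^G$ is finite, the action is the restriction of a toric action.*

*(c) $b_2(M)\ge3$ and $n>2^k\big(k+[\omega]^2/f^2\big)$, where $f>0$ is the infimum of the areas of embedded symplectic spheres of square zero.*

**Theorem B.** *For every $n\ge2$ and every $b\ge6$ there is a rational $(M,\omega)$ with $b_2(M)=b$ and a cyclic action of order $n$ that fixes exactly two surfaces and does not extend. Moreover, $G\subset\mathrm{Ham}(M,\omega)$, and $(M,\omega)$ admits a Hamiltonian circle action.*

Thus (a) and (b) are sharp for every order, and the bound in (c) must depend on $\omega$.

For the irrational case, let a *move* replace a pair $(p,q)$ by $(p,p+q)$ or $(p+q,q)$. Let $\sigma(n)$ be the least number of moves leading from $(0,1)$ to a pair containing a positive multiple of $n$. For $n=2,\dots,8$ its values are $2,3,4,4,6,5,5$. In general $1+\log_2n\le\sigma(n)\le n$.

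**Theorem C.** *Consider a cyclic action of order $n$ on an irrational ruled $(M,\omega)$. Assume that $M^G$ has two components of positive genus; this is automatic if $n\ge3$ and $M^G\neq\emptyset$. If $k\le\sigma(n)$, or if $M^G$ contains no sphere, then the action extends.*

*Conversely, for every $n\ge2$, every positive genus and every $k>\sigma(n)$, there is such an action that does not extend.*

(In [LZ, §1], further irrational examples from [CK2] are quoted as having order $2j$ and $b_2=2j+1$. Theorem C excludes this for $j=2$. Presumably $2j+1$ should be the number of blow-ups, as it is for $j=1$.)

Combining these theorems with the recent result of Bai, Shelukhin, Wilkins and Xu [BSWX] on Hamiltonian torsion gives the following.

**Corollary D.** *For every closed connected symplectic four-manifold $(M,\omega)$, every cyclic subgroup of $\mathrm{Ham}(M,\omega)$ of sufficiently large finite order lies in a Hamiltonian circle.*

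### Method

We deform an invariant almost complex structure to a complex structure with circle symmetry, keeping a configuration of curves holomorphic. Inflation along these curves shows that the original class $[\omega]$ contains a taming form at every stage. Taming forms can be averaged, so the inflation need not be equivariant.

## 2. Tame cones

We identify $H^2$ with $H_2$ by Poincaré duality. A *curve* is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. We use positivity of intersections and the adjunction inequality freely [MS].

"Fixed" always means pointwise fixed. Suppose a finite cyclic group or a circle preserves $J$ and acts trivially on homology. Then fixed surfaces are curves, and curves of negative square are invariant. An invariant embedded holomorphic sphere is either fixed or contains exactly two fixed points.

**Interpolation.** Let $J_0,J_1$ be almost complex structures and put $A=(1-s)J_0+sJ_1$, where $s$ is a function with values in $[0,1]$. If $A$ has no real eigenvalue, then
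$$J_s=A(-A^2)^{-1/2}\tag{1}$$
is an almost complex structure, using the principal square root. This construction is equivariant. It preserves every subspace that is complex for both $J_0$ and $J_1$, and it changes nothing where $J_0=J_1$.

Let $\mathcal T(J)$ be the set of classes of symplectic forms taming $J$. It is an open convex cone. We call $J$ *tamed* if this cone is nonempty.

The next lemma is the tame inflation lemma of McDuff and Buse; see [CPP] for its history and a complete treatment. We include a short proof of the form we need.

**Lemma 2.1.** *Let $a\in\mathcal T(J)$, let $Z$ be an embedded curve, and let $t\ge0$. If $(a+tZ)\cdot Z>0$, then $a+tZ\in\mathcal T(J)$.*

*Proof.* Let $\omega$ be a taming form in the class $a$, and put $c=Z^2/(a\cdot Z)$. Then $1+tc>0$.

Identify a tubular neighbourhood $U$ of $Z$ with a disc bundle in the complex line bundle $N=TM|_Z/TZ$. Let $s$ be the tautological section of the pullback of $N$ to $U$. This pullback has real Chern class $c[\omega]|_U$, so it has a unitary connection $\nabla$ with Chern form $c\omega$. On $U\setminus Z$ write
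$$r=|s|,\qquad \nabla s=\theta s,\qquad\theta=d\log r+i\alpha .$$
Then $d\alpha=-2\pi c\omega$.

Along $Z$, the map $\nabla s$ is the projection $TM\to N$, which is complex linear. Hence $(\nabla s)^{0,1}=O(r)$, and $\theta^{0,1}$ is bounded near $Z$. After shrinking $U$, there is therefore a constant $\Lambda$ with
$$(d\log r\wedge\alpha)(v,Jv)=|\theta^{1,0}(v)|^2-|\theta^{0,1}(v)|^2\ge-\Lambda\,\omega(v,Jv).$$

Given $\delta>0$, choose a function $\chi$ with $-\delta\le\chi'\le0$ such that $\chi(\log r)$ equals $1$ near $Z$ and has compact support in $U$. The form
$$\rho=-\frac1{2\pi}d\big(\chi(\log r)\,\alpha\big)=-\frac{\chi'}{2\pi}\,d\log r\wedge\alpha+c\chi\,\omega$$
extends smoothly over $Z$. It is closed and has fibre integral $1$, so it represents $Z$. Finally,
$$(\omega+t\rho)(v,Jv)\ge\Big(\min(1,1+tc)-\frac{t\Lambda\delta}{2\pi}\Big)\omega(v,Jv),$$
which is positive for $v\ne0$ and small $\delta$. ∎

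**Lemma 2.2.** *Let $J,J'$ be tamed. Let $Z_1,\dots,Z_m$ be oriented embedded surfaces that are curves for both structures. If every class in $\mathcal T(J)$ is a nonnegative combination of the $Z_i$, then $\mathcal T(J)\subset\mathcal T(J')$.*

*Proof.* Take $a\in\mathcal T(J)$. Choose $b\in\mathcal T(J')$ so small that $a-b\in\mathcal T(J)$, and write $a-b=\sum c_iZ_i$ with $c_i\ge0$. On the segment from $b$ to $a$, all pairings with the $Z_i$ are bounded below by a positive constant.

Starting from $b$, add $(c_1/N)Z_1,\dots,(c_m/N)Z_m$ in turn, and repeat this $N$ times. Every intermediate class lies within $O(1/N)$ of the segment. For large $N$, Lemma 2.1 applies to $J'$ at each step. ∎

Successive inflation of this kind is used in the almost complex Nakai–Moishezon theorems of [Z].

## 3. Fibres

A *fibre class* is the class of an embedded symplectic sphere of square $0$. An *exceptional class* is the class of one of square $-1$. We use the following standard results.

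* **(F1)** [M1], [W]. These sets of classes depend only on the deformation class of $\omega$. Homologous exceptional spheres are symplectically isotopic. For every tame $J$, an exceptional class is represented by a stable $J$-sphere, and a fibre class is represented by one through any given point.
* **(F2)** [M1], [W]. If $F$ is a fibre class, then $M$ is a blow-up of an $S^2$-bundle with fibre class $F$. So $F^\perp$ has a basis $F,E_1,\dots,E_k$, with the $E_i$ orthogonal exceptional classes. The classes in $F^\perp$ with square $-1$ and $c_1=1$ are the $E_i$ and the $F-E_i$, and all of them are exceptional.
* **(F3)** [P, Lemma 1.2]. If $M$ is rational and $b_2\ge3$, an exceptional class of least area has an embedded holomorphic representative for every tame $J$.

A class is *$J$-nef* if it pairs nonnegatively with all curves. If $F$ is a positive combination of curves orthogonal to $F$, then $F$ is $J$-nef.

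**Lemma 3.1** (compare [Ch2] and [LLW, Lemma 3.9]). *A rational or irrational ruled $(M,\omega)$ with $b_2\ge2$ has a fibre class that is $J$-nef for every $\omega$-tame $J$.*

*Proof.* In the irrational case every sphere projects to the base with degree zero, so it is orthogonal to the fibre class. The claim follows from (F1).

In the rational case, note that every curve is homologous to a connected embedded symplectic surface: perturb it to have positive nodes, and smooth these. So it suffices to test nefness on such surfaces $Z$. Each of them is holomorphic for some compatible $J$.

We use induction on $b_2$. For $b_2=2$, take the fibre class, choosing one of least area on $S^2\times S^2$. It has an embedded representative for every compatible $J$ [AM, Propositions 2.1 and 2.2].

For $b_2\ge3$, blow down an exceptional class $E$ of least area. By (F1), the result does not depend on the representative. Let $F\in E^\perp$ be given by induction. It is also a fibre class of $M$, by deformation invariance.

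Given $Z$, make it holomorphic and represent $E$ as in (F3). If $Z$ is this sphere, then $F\cdot Z=0$. Otherwise, isotope $Z$ so that it meets the sphere positively and transversely, in fibres of a standard neighbourhood [Go, Lemma 2.3]. After blowing down, $Z$ becomes a symplectic surface that is embedded except possibly for a union of complex lines at the centre of the ball. This surface is a curve for some compatible structure. By induction, $F\cdot Z\ge0$. ∎

**Lemma 3.2** (compare [LiZ]). *Let $J$ be tame and let $F$ be a $J$-nef fibre class. The images of stable spheres in the class $F$, called fibres, partition $M$. Every curve orthogonal to $F$ is a component of a fibre.*

*An irreducible fibre is an embedded sphere. A reducible fibre is a normal crossing tree of embedded spheres of negative square, whose intersection pattern is that of an iterated blow-up of a sphere of square zero. Moreover,*
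$$\sum_{\text{fibres}}(\text{number of components}-1)=b_2(M)-2.\tag{2}$$

*Proof.* Let $F=\sum m_iZ_i$ be a stable representative. Nefness gives $F\cdot Z_i=0$ for all $i$. A curve orthogonal to $F$ that meets $\bigcup Z_i$ must be one of the $Z_i$. With (F1), this proves the first two assertions.

Put $p(Z)=1+(Z^2-c_1(Z))/2$. For a curve, $p(Z)\ge0$, with equality only for an embedded sphere. If the fibre is reducible, connectedness gives $Z_i^2<0$ for all $i$. Since $c_1(F)=2$, some component $E$ has $c_1(E)>0$. Hence $E^2=-1$ and $c_1(E)=1$.

Discard $E$ and replace each remaining class $Z_i$ by $Z_i+\mu_iE$, where $\mu_i=Z_i\cdot E$. This increases $p(Z_i)$ by $\binom{\mu_i}2$ and $Z_i\cdot Z_j$ by $\mu_i\mu_j$. All the numerical conditions just used are preserved, so we can repeat until one class remains. That class is the primitive class $F$, and $p(F)=0$. Thus $p=0$ and $\mu_i\le1$ at every stage.

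Now reverse the process. If the contracted configuration is a tree, then $E$ meets at most two components, since three would produce a triangle. So each reverse step attaches a leaf or subdivides an edge. This gives the stated description.

The intersection matrix of a fibre is negative semidefinite with one-dimensional kernel (Zariski's lemma). So the fibre components span a space whose dimension is one more than the left side of (2). By (F1), (F2) and nefness, this space is $F^\perp$. ∎

**Lemma 3.3.** *In the setting of Lemma 3.2, let $C,C'$ be disjoint curves with $C\cdot F=C'\cdot F=1$. Suppose each reducible fibre is a chain $Z_1,\dots,Z_l$, with $Z_1$ meeting $C$ and $Z_l$ meeting $C'$.*

*Then every $J$-nef real class $a$ is a nonnegative combination of $C$, $F$, and the components $Z_1,\dots,Z_{l-1}$ of these chains.*

*Proof.* The class $a-(a\cdot F)C$ is orthogonal to $F$. So we can write
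$$a=(a\cdot F)\,C+\mu F+\sum_{\text{chains}}\sum_jv_jZ_j,\qquad v_l=0\text{ in each chain}.$$
Pairing with $C'$ gives $\mu=a\cdot C'\ge0$.

In one chain write $F=\sum m_iZ_i$, and put $V_j=\sum_{i>j}m_iZ_i$ for $1\le j<l$. Then $V_j\cdot Z_j=m_{j+1}$ and $V_j\cdot Z_{j+1}=-m_j$. The class $V_j$ is orthogonal to $C$, to $F$ and to all other fibre components. Hence
$$0\le a\cdot V_j=m_{j+1}v_j-m_jv_{j+1}.$$
Descending induction gives $v_j\ge0$. ∎

## 4. Complex models

In this section $\Gamma$ is either $G$ or a circle.

A *straight $\Gamma$-surface* is a closed almost complex four-manifold with a $J$-preserving $\Gamma$-action, a smooth equivariant map $\pi$ onto a closed oriented surface $\Sigma$, and a finite set $\Delta\subset\Sigma^\Gamma$. The fibres over $\Delta$ are called *special*. We require the following.

* Over $\Sigma\setminus\Delta$, the map $\pi$ is a smooth bundle of $J$-holomorphic spheres.
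* Near each special fibre, $J$ is integrable, and $\pi$ is the projection of an iterated complex blow-up of $(\text{disc})\times\mathbb{CP}^1$ at points over $0$. The number of blow-ups may be zero.
* Every component of a special fibre is $\Gamma$-invariant.

Complex blow-ups at fixed points of special fibres preserve these properties. So do contractions of $(-1)$-curves in special fibres. In particular, every straight surface contracts equivariantly to a straight $S^2$-bundle. A *section* will always mean a section of $\pi$ whose image is a curve.

**Lemma 4.1.** *Every straight surface is tamed.*

*Proof.* This is Thurston's argument. Let $\tau,\eta$ be closed two-forms. Suppose $\tau(v,Jv)\ge0$, and $\eta(v,Jv)>0$ for every nonzero $v$ with $\tau(v,Jv)=0$. By compactness, $\tau+\epsilon\eta$ tames $J$ for small $\epsilon>0$.

For an $S^2$-bundle, let $\tau$ be the pullback of an area form on $\Sigma$, and let $\eta$ be a closed form positive on the fibres. For a blow-up, let $\tau$ be the pullback of a taming form, and let $\eta$ be a closed form positive on the exceptional curve. ∎

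**Lemma 4.2.** *Let $\Gamma$ act on $(M,\omega)$ symplectically and trivially on homology. Let $J$ be invariant and $\omega$-tame, and let $F$ be a $J$-nef fibre class. Choose finitely many invariant fibres, including all the reducible ones.*

*Then some invariant $\omega$-tame structure makes $M$ a straight $\Gamma$-surface with these special fibres.*

*Proof.* Let $Z$ be the union of the chosen fibres. Its components are invariant and its nodes are fixed. We first make $J$ integrable near $Z$, an idea going back to Sikorav [S].

At a node, choose complex-valued defining functions for the two branches whose differentials at the node are complex linear. Average them against the corresponding characters of $\Gamma$. This gives an equivariant chart in which the branches are the coordinate axes. Using (1) with an invariant cutoff, make $J$ standard near the node. The change is arbitrarily $C^0$-small and keeps $Z$ holomorphic.

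Choose an invariant Hermitian metric that is Euclidean in these charts near the nodes. On the normal bundle of each component, choose an invariant $\bar\partial$-operator that is standard near the nodes. The normal exponential maps transport the complex structures of these line bundles to neighbourhoods of the components.

The transported structures are standard near the nodes. So they define an invariant complex structure near $Z$, equal to $J$ at the points of $Z$. Interpolate by (1) in a thin neighbourhood. The result, still denoted by $J$, is invariant, $\omega$-tame and integrable near $Z$.

The class $F$ remains nef, and by (2) there are no new reducible fibres. By automatic transversality, the irreducible fibres form a smooth bundle [W]. Each chosen fibre can be contracted holomorphically to a smooth rational curve of square zero. Such a curve has a product neighbourhood, by Kodaira's deformation theorem. These local descriptions make the space of fibres a closed surface $\Sigma$, and give the required map $\pi$. ∎

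An *elementary transformation* of a straight $S^2$-bundle blows up a fixed point of a special fibre and contracts the proper transform of that fibre.

**Lemma 4.3.** *Let $M$ be a straight $\Gamma$-surface over $S^2$ with $b_2\ge3$. Then $M$ contracts to a straight $S^2$-bundle $Y$ that has an invariant section $S$ with $S^2=-d<0$.*

*If $p_1,p_2\in Y\setminus S$ are fixed points in different special fibres, there is an invariant section $S'$ through both that is disjoint from $S$.*

*Proof.* Consider a straight $S^2$-bundle over $S^2$ with odd intersection form. By Lemma 4.1 it is a symplectic $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Its exceptional class $E$ satisfies $E\cdot F=1$. A stable representative of $E$ consists of fibres and one section, of class $E-jF$ with $j\ge0$. This section has negative square. Any two sections satisfy
$$S_1\cdot S_2=\tfrac12(S_1^2+S_2^2),\tag{3}$$
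so the negative section is unique, and hence invariant.

At the last step in contracting $M$ there are two choices. They differ by an elementary transformation, so one of them is odd. This gives $Y$ and $S$.

Now perform elementary transformations at $p_1$ and $p_2$, followed by $d-1$ more at fixed points off $S$. Each raises $S^2$ by one, so at the end $S^2=1$. The resulting bundle is odd. Its invariant negative section $S'$ is disjoint from $S$, by (3) and positivity of intersections.

The inverse transformations are centred on $S$. They therefore keep $S'$ disjoint from $S$, and make $S'$ pass through the centres of the original transformations. ∎

A *framing* of a straight $G$-surface $M$ is a contraction $M\to Y$ to a straight $S^2$-bundle, together with disjoint invariant sections $S,S'\subset Y$. The *boundary* of $Y$ is the union of $S$, $S'$ and the special fibres. The boundary of a blow-up of $Y$ is the preimage of this union. Let $D$ be the boundary of $M$.

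**Lemma 4.4.** *On a framed straight $G$-surface there is a path $J_t$ of invariant tamed structures from $J$ to an integrable structure $I$. The fibres and all components of $D$ are holomorphic throughout.*

*The surface $(M,I)$ is an iterated blow-up of $(Y,I)=\mathbb P(L\oplus\mathcal O)$, where $L$ is a $G$-equivariant holomorphic line bundle and $S,S'$ are the zero and infinity sections.*

*Proof.* Give $\Sigma$ the complex structure of $S$. Each fibre of $Y$ is a Riemann sphere with two marked points, on $S$ and on $S'$. By uniformization with parameters, $L=Y\setminus S'$ is a smooth complex line bundle with zero section $S$. The group $G$ acts on it linearly.

Near $\Delta$, the structure $J$ makes $L$ holomorphic. Extend its $\bar\partial$-operator to $\Sigma$ and average over $G$. This defines $I$ on $Y$.

The structures $I$ and $J$ agree on the vertical tangent bundle, and they induce the same orientation on the quotient plane bundle. So their convex combinations have no real eigenvalues, and (1) gives a path $J_t$. This path is constant near the special fibres, so it lifts to $M$. Each $J_t$ is straight, and hence tamed by Lemma 4.1. ∎

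We use two kinds of symmetry of $(Y,I)$.

* If $G$ acts trivially on $\Sigma$, it lies in the circle that rotates the fibres of $L$. Compare [LZ] for the minimal irrational case.
* If $\Sigma=S^2$ and $|\Delta|=2$, we call the framing *toric*. Then $(Y,I)$ is a toric surface with the given boundary. Since $G$ is finite and preserves each boundary curve, it lies in the compact torus $T$.

In a toric surface, a boundary curve $C$ has a primitive ray generator $v_C$. Its pointwise stabilizer in $T$ is a circle $K_C$. This circle rotates the boundary curve with generator $u$ with speed $\pm\det(v_C,u)$.

A *corner* is a node of the boundary. If $M\to Y$ is not an isomorphism over some corner, it factors through the blow-up of that corner. Repeating this gives a factorization
$$M\longrightarrow X\longrightarrow Y,$$
where $X\to Y$ consists of corner blow-ups and $M\to X$ is an isomorphism near all corners. The circle or torus above lifts to $X$.

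Call a point of $X$ *marked* if $M\to X$ is not an isomorphism over it. A marked point is $G$-fixed and lies on a fibre component that also contains two corners. Hence **every marked point lies on a $G$-fixed fibre component**.

## 5. An extension criterion

In this section $(M,\omega)$ carries a cyclic action and a framed straight structure $J$ tamed by $\omega$.

**Lemma 5.1.** *Let $H\supset G$ be the fibrewise circle or, for a toric framing, a subtorus of $T$. Suppose its action lifts to $(M,I)$. Suppose also that every class in $\mathcal T(J)$ is a nonnegative combination of $F$ and the components of $D$.*

*Then the $G$-action is the restriction of a Hamiltonian $H$-action on $(M,\omega)$.*

*Proof.* By Lemmas 2.2 and 4.4, each $J_t$ is tamed by a form $\omega_t$ in the class $[\omega]$. Take $\omega_0=\omega$. Average each $\omega_t$ over $G$, and average $\omega_1$ over $H$. Averaging preserves both the class and the taming condition.

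Taming is an open condition in $t$. So finitely many of these forms lead from $\omega_0$ to $\omega_1$, with consecutive forms taming a common $J_t$. The segments between consecutive forms consist of invariant cohomologous symplectic forms. The equivariant Moser argument gives a $G$-equivariant diffeomorphism $\phi$ with $\phi^*\omega_1=\omega$. Conjugate the $H$-action by $\phi$.

If $M$ is rational, this symplectic action is Hamiltonian because $H^1(M;\mathbb R)=0$. Otherwise, $H$ is the fibrewise circle. If $\xi$ is its generator, the closed form $\iota_\xi\omega_1$ vanishes on a fixed section. That section carries $H_1(M)$, so the form is exact. ∎

**Proposition 5.2.**

1. *If $M=X$ and $G$ acts trivially on $\Sigma$, the action extends.*
2. *If $M=X$ and the framing is toric, the action is the restriction of a toric action.*
3. *Suppose the framing is toric, $M\ne X$, and all marked points lie on one boundary curve $C$. Suppose that $K_C$ lifts to $(M,I)$, and that each $G$-fixed curve contracted by $M\to X$ meets only one other component of $D$. Then the action extends.*

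*Proof.* If $M=X$, every reducible fibre is a chain from $S$ to $S'$. Lemmas 3.3 and 5.1 give the first two parts.

In the third part, $C$ is $G$-fixed, so $G\subset K_C$. It remains to check the hypothesis on $\mathcal T(J)$ in Lemma 5.1. We do this using a second ruling.

*The second ruling.* Blow up corners of $X$, if necessary, until its fan contains the ray $-v_C$. Call the result $\widetilde X$, and let $C'$ be the boundary curve of that ray. The same blow-ups can be performed on $M$. They give a surface $\widetilde M$, straight for every $J_t$.

The function $\det(v_C,\cdot)$ defines a toric ruling $\widetilde X\to\mathbb{CP}^1$ with sections $C,C'$. The two remaining boundary chains are fibres. Let $W\in H_2(\widetilde M)$ be the pullback of its fibre class.

The class $W$ is represented by an embedded $I$-holomorphic sphere. By deformation invariance along the tamed path $J_t$, it is a fibre class for the forms taming $J$. The two boundary chains contain no marked points. Each therefore expresses $W$ as a positive combination of $J$-curves orthogonal to $W$. So $W$ is $J$-nef, and these chains are two of its $J$-fibres. Together they contribute $b_2(\widetilde X)-2$ to the left side of (2).

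*The other reducible fibres.* For a marked point $c$, let $R_c\subset\widetilde M$ be its preimage, and let $r_c$ be the number of components of $R_c$. This connected configuration is orthogonal to $W$, so it lies in a $W$-fibre. Different marked points give different fibres, since each fibre meets $C$ once.

Since $R_c$ misses $C'$, its fibre has at least $r_c+1$ components. On the other hand,
$$b_2(\widetilde M)=b_2(\widetilde X)+\sum_cr_c.$$
By (2), this fibre is $R_c\cup N_c$ for a single additional curve $N_c$, which meets $C'$. Also by (2), there are no further reducible fibres.

*These fibres are chains.* Every node of the tree $C\cup R_c$ is $G$-fixed. A component of $R_c$ that is not fixed therefore contains at most two nodes. A fixed component contains only one, by hypothesis. So $C\cup R_c$ is a chain beginning with $C$.

The curve $N_c$ has negative square, so it is invariant. It meets $R_c$ in a single point, which is therefore fixed. This point is not a node of $C\cup R_c$, because the fibre has normal crossings and $C\cdot W=1$. On every component of $R_c$ except the last, the only fixed points are nodes. So $N_c$ meets the last component, and the fibre is a chain from $C$ to $C'$ ending with $N_c$.

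*Conclusion.* Let $a\in\mathcal T(J)$. Its pullback to $\widetilde M$ is $J$-nef. By Lemma 3.3, the pullback is a nonnegative combination of $C$, $W$ and fibre components other than the $N_c$. All these classes are nonnegative combinations of boundary curves. Pushing forward to $M$ expresses $a$ as a nonnegative combination of components of $D$. ∎

**Corollary 5.3.** *Suppose $G$ acts trivially on $\Sigma$. If $k\le\sigma(n)$, or if no fibre component is $G$-fixed, then the action extends.*

*Proof.* Assign to each fibre component its multiplicity in the fibre, and assign $0$ to $S$ and $S'$. The corners of $Y$ carry the pair $(0,1)$. Blowing up a corner with pair $(p,q)$ produces corners with pairs $(p,p+q)$ and $(p+q,q)$.

By the same induction, the fibrewise circle has weights $\pm(p,-q)$ at a corner with pair $(p,q)$. So it rotates a component of multiplicity $m$ with speed $\pm m$. That component is $G$-fixed exactly when $n\mid m$.

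A marked point requires a $G$-fixed fibre component in $X$, and hence at least $\sigma(n)$ blow-ups in $X\to Y$. It also requires at least one blow-up in $M\to X$. Under either hypothesis, therefore, $M=X$. Apply Proposition 5.2(1). ∎

## 6. The extension theorems

### Proof of Theorem A

By [Ch1] and [CK1], we may assume $k\ge1$. Choose an invariant compatible $J$. Apply Lemmas 3.1 and 4.2, taking the reducible fibres as special fibres.

The group $G$ fixes at least two points of $\Sigma=S^2$. If there is only one reducible fibre, add a second invariant fibre and apply Lemma 4.2 again. Lemma 4.3 now gives a framing. Either this framing is toric, or there are at least three reducible fibres. In the latter case $G$ acts trivially on $\Sigma$.

**(a)** Here $k\le3$. Suppose there are three reducible fibres. Then each contains one blow-up, centred at a point of $Y^G=S\cup S'$. So $M=X$, and Proposition 5.2(1) applies.

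Otherwise the framing is toric. In Lemma 4.3, choose $p_i$ to be a blow-up centre whenever its fibre contains a centre off $S$. Then $X\to Y$ includes at least one blow-up in each fibre that is reducible in $M$. So $M\to X$ consists of at most two blow-ups. If there are none, use Proposition 5.2(2).

If there is one, its centre lies on a $G$-fixed curve $C$, and $K_C$ lifts. The exceptional curve meets $C$, so it is not $G$-fixed. Proposition 5.2(3) applies.

If there are two, then $X\to Y$ is a single blow-up, and all marked points lie in the reducible fibre of $X$. The two components of that fibre intersect, so only one of them is $G$-fixed. Call it $C$. It contains all marked points.

The first exceptional curve $E$ of $M\to X$ is not $G$-fixed, so its $G$-fixed points are its two $K_C$-fixed points. The second centre lies on $C$ or on $E$, and is therefore $K_C$-fixed. So $K_C$ lifts to $M$. If the second exceptional curve is $G$-fixed, it misses $C$ and meets only $E$. Proposition 5.2(3) applies again.

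**(b)** The action on $\Sigma$ is nontrivial, since otherwise both $S$ and $S'$ would be fixed. So the framing is toric. If there is no marked point, use Proposition 5.2(2). This includes the case where $M^G$ is finite.

Otherwise all marked points lie on the unique fixed curve $C$. Each successive centre of $M\to X$ lies on the proper transform of $C$ or is an isolated $G$-fixed point. In both cases it is fixed by $K_C$, because $K_C$ is connected and commutes with $G$. So $K_C$ lifts. No contracted curve is $G$-fixed, and Proposition 5.2(3) applies.

**(c)** If $G$ acts trivially on $\Sigma$, then $n>2^k$ gives $\sigma(n)>k$, and Corollary 5.3 applies. So assume the framing is toric. By Proposition 5.2(2), we may also assume that some boundary curve $C$ contains a marked point.

We first bound $d=-S^2$. Write $[\omega]=a_Y-\sum e_iE_i$, where the $E_i$ are the total exceptional classes of $M\to Y$ and $a_Y$ comes from $Y$. Put $\varphi=\omega(F)\ge f$.

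The classes $E_i$, $F-E_i$ and the pullback of $S$ are sums of curves. Hence $0<e_i<\varphi$ and $a_Y\cdot S>0$. It follows that
$$d\varphi^2<d\varphi^2+2\varphi\,(a_Y\cdot S)=a_Y^2<[\omega]^2+k\varphi^2.$$
The hypothesis now gives $n>2^kd$.

The fan of $Y$ has generators $(1,0),(0,1),(-1,d),(0,-1)$. Their pairwise determinants have absolute value at most $d$. Each corner blow-up at most doubles this bound, which also bounds the weights of $K=K_C$ on $X$.

Any further $K$-equivariant blow-up replaces weights $(\alpha,\beta)$ by $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$. This again at most doubles the bound. So, as long as $K$ lifts, all its weights have absolute value less than $n$.

At such a stage, every $G$-fixed point lies on the boundary, because $T$ acts freely on the open orbit. On each boundary sphere, $G$ and $K$ have the same fixed points, because the rotation speed has absolute value less than $n$. So the next centre is $K$-fixed. By induction, $K$ lifts to $M$ and $M^G=M^K$.

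At a marked point the weights have nonpositive product and are not both zero. This property persists under blow-up. An exceptional curve is fixed only when the two weights at its centre are equal. So no curve contracted by $M\to X$ is fixed. The fixed surfaces are therefore $C$ and, if the fan of $X$ contains $-v_C$, the corresponding curve $C'$.

If there is no such $C'$, Proposition 5.2(3) applies.

If $C'$ exists, let $W$ be the pullback to $M$ of the fibre class of the toric ruling with sections $C,C'$. As in the proof of Proposition 5.2, it is a $J$-nef fibre class. Apply Lemma 4.2 to $W$. The fixed surfaces $C,C'$ remain holomorphic and are sections, so $G$ acts trivially on the new base. Their images in a contracted $S^2$-bundle are distinct fixed surfaces, and hence disjoint. They give a framing with no $G$-fixed fibre component. Corollary 5.3 completes the proof. ∎

### Proof of the positive part of Theorem C

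Suppose $M^G\neq\emptyset$. Make $M$ straight by Lemmas 3.1 and 4.2, and contract it to an $S^2$-bundle $Y$. The following description of $Y^G$ is as in [LZ].

A generator of $G$ acts on $\Sigma$ with a fixed point and with Lefschetz number $\chi(\Sigma)\le0$. A nontrivial periodic orientation-preserving surface map has only isolated fixed points, each of index $1$. So $G$ acts trivially on $\Sigma$.

The action on each fibre of $Y$ is effective. Indeed, an element fixing a fibre has unipotent differential of finite order along it, and so is the identity. The generator thus has two fixed points on each fibre. Their multipliers are primitive $n$th roots of unity $\zeta,\zeta^{-1}$.

So $Y^G$ is an unramified double cover of $\Sigma$. For $n\ge3$ the multipliers distinguish its sheets. For $n=2$ it is disconnected by hypothesis. Its two components give a framing, and Corollary 5.3 applies. ∎

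### Proof of Corollary D

We may assume that $\mathrm{Ham}(M,\omega)$ has a nontrivial finite subgroup. By [BSWX, Theorem 1.3 and §1.2], for every compatible $J$ there is then a nonconstant $J$-sphere through every point.

For generic $J$ and a generic point, the dimension formula gives a simple sphere with $c_1\ge2$. It can be perturbed to an immersed symplectic sphere with only positive nodes. By McDuff [M2], a closed symplectic four-manifold containing such a sphere is rational or irrational ruled.

A Hamiltonian diffeomorphism of a closed four-manifold is homologically trivial and has a fixed point [MS, §9.1]. Now apply Theorem A, or Theorem C together with $\sigma(n)\to\infty$. ∎

## 7. Sharpness

### Proof of Theorem B

Let $k=b-2\ge4$. Consider the Hirzebruch surface
$$Y=\{([w_1:w_2],[z_0:z_1:z_2]) : w_1^nz_2=w_2^nz_1\}\subset\mathbb{CP}^1\times\mathbb{CP}^2.$$
Let the circle $K_0$ act by $w_2\mapsto sw_2$, $z_2\mapsto s^nz_2$, and let $G$ be its subgroup of order $n$. The group $G$ fixes the fibres $F_0=\{w_2=0\}$ and $F_\infty=\{w_1=0\}$, and acts freely elsewhere. The circle $K_0$ fixes $F_0$.

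The section $S=\{z_1=z_2=0\}$ has square $-n$. The sections
$$P_{\alpha,\beta}=\{z_0=\alpha z_1+\beta z_2\}$$
are $G$-invariant and have class $P=S+nF$. They meet $F_0\setminus S$ and $F_\infty\setminus S$ at arbitrarily prescribed points.

**The symplectic form.** On the blow-up of $Y$ at any $k$ distinct points of $Y\setminus S$, put
$$a=(P+F)+\sum_{i=1}^k(P-E_i).$$
The class $P+F$ is the pullback of an ample class. Each $P-E_i$ is nef, being the class of an irreducible section of square $n-1$. Also
$$a\cdot E_i=1,\qquad a\cdot S=1,\qquad a\cdot F=k+1.$$
So $a$ is positive on every curve and has positive square. By the Nakai–Moishezon criterion, it is ample.

Let $\mathcal B$ be the space of ordered $k$-tuples of distinct points of $Y\setminus S$. It is connected and simply connected, because $Y\setminus S$ is so and the diagonals have real codimension four. The blow-ups form a $K_0$-equivariant family over $\mathcal B$.

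Choose fibrewise Kähler forms in the class $a$ by a partition of unity on $\mathcal B$, and average them over $K_0$. By Moser's argument, the family becomes a locally trivial symplectic fibration.

Let $(M,\omega)$ be the fibre over a configuration with its first two points on $F_0$ and the other $k-2$ points on $F_\infty$. It carries a $G$-action. The fixed surfaces are the proper transforms $C_0,C_\infty$ of $F_0,F_\infty$. There is also one isolated fixed point on each exceptional curve, and the action is free elsewhere.

**The action is Hamiltonian.** The path $e^{2\pi it/n}\in K_0$, $0\le t\le1$, moves our configuration around a loop in $\mathcal B$. This loop is contractible, so the symplectic fibration is trivial over it. In a trivialization, the path becomes a symplectic isotopy of $M$ from the identity to the generator of $G$. Since $M$ is simply connected, $G\subset\mathrm{Ham}(M,\omega)$.

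The fibre over a configuration contained in $F_0$ is symplectomorphic to $(M,\omega)$ and carries a Hamiltonian $K_0$-action.

**The action does not extend.** Suppose a circle $K\supset G$ acts symplectically. For every $K$-invariant $\omega$-tame $J$, the surfaces $C_0,C_\infty$ are $K$-invariant curves.

The class $[\omega]$ is integral and each $E_i$ has area $1$, so the stable representative of $E_i$ is irreducible. These representatives are disjoint embedded $K$-invariant spheres. Also $F=C_0+E_1+E_2$ is $J$-nef.

By Lemmas 4.2 and 4.3, we may choose $J$ so that $M$ has a $K$-invariant section $Q$ of negative square. Write
$$Q=S+jF-\sum\mu_iE_i,\qquad\mu=\sum\mu_i.$$
Positivity of intersections with the $E_i$, $C_0$ and $C_\infty$ gives $\mu_i\in\{0,1\}$ and $\mu\le2$.

Choose $P_{\alpha,\beta}$ so that it avoids the blown-up points and the points of $Q\cap(C_0\cup C_\infty)$. Then $Q$ and $P_{\alpha,\beta}$ are oriented invariant surfaces that meet only where $G$ acts freely. Their intersection number $Q\cdot P=j$ is therefore divisible by $n$.

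Since $Q^2=-n+2j-\mu<0$ and $\mu\le2\le n$, we have $j<n$. Hence $j\le0$. The inequality
$$0<\omega(Q)=1+j(k+1)-\mu$$
now forces $j=\mu=0$. So $Q$ has class $S$.

The sphere $C_0$ meets each of the three disjoint $K$-invariant spheres $Q,E_1,E_2$ once. It thus contains three $K$-fixed points, and so it is $K$-fixed. The same argument with $Q,E_3,E_4$ shows that $C_\infty$ is $K$-fixed.

Consequently $K$ rotates $Q$ nontrivially, with normal weight zero at both poles. The difference of the normal weights is, up to sign, $Q^2$ times the rotation speed. So $Q^2=0$, contradicting $Q^2=-n$. ∎

### Proof of the converse part of Theorem C

As in [CK2], we blow up a $G$-fixed sphere at points that the circle does not fix.

Put $s=\sigma(n)\ge2$. Let $G$ rotate the second factor of $\Sigma\times\mathbb{CP}^1$, with fixed sections $S,S'$. Perform $s$ corner blow-ups in one fibre, following a shortest sequence of moves. The last exceptional curve $C$ is $G$-fixed. Blow up $k-s$ distinct non-corner points of $C$ to obtain $M$.

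Let $E_1,\dots,E_k$ be the total exceptional classes, and put $E_0=F-E_1$. We keep the names $S,S',C$ for the proper transforms. Then
$$C=E_s-\sum_{j>s}E_j,\qquad S\cdot E_j=S'\cdot E_j=0\quad(j\ge2).$$

The components of the reducible fibre form an integral basis of $F^\perp$. Choose an integral class of degree $1$ on each of them. Adding a large multiple of $F$ makes it ample. Let $\omega$ be an invariant Kähler form in the resulting class. The areas $e_j=\omega(E_j)$ satisfy
$$\min(e_0,e_1)>e_2>\dots>e_s>e_{s+1}=\dots=e_k=1.$$
So for $j\ge2$, the class $E_j$ has least area among $F$ and the classes $E_i$, $F-E_i$ with $1\le i\le j$.

Suppose the action extends to a circle $K$. Make $M$ a straight $K$-surface by Lemmas 3.1 and 4.2. The circle fixes a point of the base, which has positive genus, so it acts trivially on the base. It preserves the $G$-fixed sections $S,S'$, and therefore fixes them.

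**The classes $E_k,\dots,E_2$ can be contracted in this order.** Suppose we have reached the surface $X_j$ by contracting $E_k,\dots,E_{j+1}$. Define the area of a curve in $X_j$ to be the area of its total transform in $M$, which is positive.

By (F1) and (F2), the class $E_j$ is a sum of fibre components in $M$, and hence in $X_j$. One of these components has $c_1>0$. Its class is $F$, $E_i$ or $F-E_i$ with $i\le j$, so its area is at least $e_j$. It must therefore be the whole representative, and we can contract it.

**The contradiction.** The surface $X_1$ has one reducible fibre, with components $E_0,E_1$. All later centres are $K$-fixed. They miss $S$ and $S'$, since these sections are orthogonal to $E_j$ for $j\ge2$. By induction, $K$ rotates each fibre component with speed equal, up to sign, to its multiplicity, and every centre is a node of the reducible fibre.

The image of the $G$-fixed sphere $C$ in $X_s$ is the exceptional curve of class $E_s$. Its multiplicity is therefore divisible by $n$. By minimality of $s$, the centre at each step $j=2,\dots,s$ lies on the exceptional curve of step $j-1$.

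A neighbour of the exceptional curve of step $j$ is thus either the exceptional curve of step $j-1$ or a neighbour of it. By induction, each neighbour of $C$ in $X_s$ has class
$$E_i-\sum_{j=\max(i+1,2)}^sE_j\qquad\text{for some }0\le i<s.$$
In the original complex surface, the proper transform of $E_i$ has area $1$, and its class is obtained from $E_i$ by subtracting some of these same terms. So both neighbours of $C$ have area at most $1$.

The centre of step $s+1$ lies on $C$, since $C\cdot E_{s+1}=1$. It is a node, so it also lies on a neighbour of $C$. The proper transform of that neighbour has area at most $1-e_{s+1}=0$, which is impossible. ∎
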